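\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}

\title{Optimal Non-linear Dimensionality Reduction\\ for All Sparse Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Silwal, Woodruff and Zhang embed any $n$ non-negative $s$-sparse vectors into $O(s\log(ns)/\eps^2)$ dimensions while preserving their $\ell_p$ distances up to $1\pm\eps$. For every fixed $1\le p<\infty$, we remove both the sign restriction and the dependence on $n$.

\medskip\noindent (a) We construct one non-linear map into $O(2^{8p}\,s\log(ed/s)/\eps^2)$ dimensions that preserves, up to $1\pm\eps$, the $\ell_p$ distance between \emph{every} two $s$-sparse vectors in $\R^d$. Such a bound was known for $p=1$ and $p=2$. For every other fixed $p$, the best known bound was $\tilde O(s^p)$, and linear maps need $\Omega(s^p)$ dimensions. In $\ell_\infty$, the construction gives constant distortion in $O(s^{1+\gamma}\log(ed/s))$ dimensions for any fixed $\gamma>0$.

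\medskip\noindent (b) We prove lower bounds against arbitrary maps. The factor $s\log(ed/s)$ is optimal, and a further factor exponential in $p$ is necessary. For fixed $p>2$ and large $d$, the joint dependence on $s$, $d$ and $\eps$ is optimal up to factors polylogarithmic in $s/\eps$.
\end{abstract}

\section{Introduction}

A vector is $s$-sparse if it has at most $s$ non-zero coordinates. Write $\Sigma_s$ for the set of such vectors in $\R^d$, and $\Sigma_s^+$ for the non-negative ones. A starting point of compressed sensing is that all of $\Sigma_s$ can be mapped almost isometrically into $O(s\log(ed/s))$ dimensions, in the $\ell_2$ norm \cite{CT05} and in the $\ell_1$ norm \cite{BGIKS08}. We study this guarantee in the other $\ell_p$ norms. Throughout, $1\le s\le d$ and $0<\eps\le 1/2$.

\begin{definition}
For $1\le p<\infty$, an \emph{$(s,p,\eps)$-embedding} is a map $F:\Sigma_s\to\R^m$ such that
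\begin{equation}\label{eq:goal}
(1-\eps)\|x-y\|_p^p\le\|F(x)-F(y)\|_p^p\le(1+\eps)\|x-y\|_p^p\qquad\text{for all }x,y\in\Sigma_s.
\end{equation}
\end{definition}

For linear maps, the cases $p=1$ and $p=2$ are exceptional. Allen-Zhu, Gelashvili and Razenshteyn \cite{AGR15} proved that the best linear dimension is $\tilde\Theta(s^p)$ for every other fixed $p$.

Silwal, Woodruff and Zhang \cite{SWZ25} showed that non-linear maps can do better. They hash the coordinates into buckets and keep the maximum of each bucket. Their main theorem says that $O(s\log(ns)/\eps^2)$ buckets give \eqref{eq:goal}, with high probability, on any fixed set of $n$ vectors in $\Sigma_s^+$. This bound is linear in $s$, but it excludes negative entries and grows with the dataset. It is already quadratic in $s$ on the set of all $s$-sparse binary vectors. Two questions remain.

\begin{quote}
\textit{(Q1) Can a non-linear map preserve the $\ell_p$ distances between all $s$-sparse vectors, with arbitrary signs, in as few dimensions as suffice for $\ell_1$ and $\ell_2$?}

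\smallskip
\textit{(Q2) How must the dimension of such a map depend on $s$, $d$, $p$ and $\eps$?}
\end{quote}

\section{Our Contributions}

\subsection{Question 1: Upper bounds for all sparse vectors}

Our main theorem answers (Q1) positively for every fixed finite $p$. Table~\ref{tab:ub} compares it with earlier bounds.

\begin{theorem}[Informal, see Theorem~\ref{thm:main}]\label{thm:informal}
For every $1\le p<\infty$, there is an $(s,p,\eps)$-embedding into $m=O(2^{8p}\,s\log(ed/s)/\eps^2)$ dimensions.
\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|c|c|c}
\textbf{Point set} & \textbf{Norm} & \textbf{Prior dimension} & \textbf{Our dimension}\\\hline
$n$ points of $\Sigma_s^+$ & $p\ge1$ & $s\log(ns)/\eps^2$ \cite{SWZ25} & $s\log(e\min\{n,d/s\})/\eps^2$\\
$n$ points of $\Sigma_s$ & $p>2$ & $s^2(\log n)^{O(p)}/\eps^2$ \cite{AGR15,SWZ25} & $s\log(e\min\{n,d/s\})/\eps^2$\\
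all of $\Sigma_s$ & $1<p<2$ & $\tilde O_\eps(s^p)$ \cite{AGR15} & $s\log(ed/s)/\eps^2$\\
all of $\Sigma_s$ & $p>2$ & $s^p(\log d)^{p-1}/\eps^2$ \cite{AGR15} & $s\log(ed/s)/\eps^2$
\end{tabular}
\caption{Upper bounds for finite $p$, up to factors that depend only on $p$.}
\label{tab:ub}
\end{table}

\paragraph{$\bullet$ Finite datasets.} A set of $n$ sparse vectors uses at most $ns$ coordinates. Hence, for fixed $p$, our bound is always at most a constant times that of \cite{SWZ25}. It is smaller by a factor of order $s$ when $n\ge(ed/s)^{\Omega(s)}$. Our map is odd, so it also preserves the norms of sums. For sums, and for signed vectors with bounded integer entries, the bounds of \cite{SWZ25} are quadratic in $s$.

The map of \cite{SWZ25} keeps some advantages on finite non-negative datasets. It serves all $p$ at once, its dimension does not grow with $p$, and it is fast to evaluate. Our results concern dimension, and we make no claim about running time.

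\paragraph{$\bullet$ The $\ell_\infty$ norm.} An odd map that preserves the $\ell_\infty$ distances on $\Sigma_1$ up to $1\pm0.1$ needs $d$ dimensions \cite{SWZ25}. With a larger constant distortion, a nearly linear dependence on $s$ is possible.

\begin{theorem}[Informal, see Theorem~\ref{thm:infty}]
For $0<\gamma\le1$, all of $\Sigma_s$ embeds into $\ell_\infty^m$ with $\ell_\infty$ distortion $O(1/\gamma)$ and $m=O(\gamma^{-2}s^{1+\gamma}\log(ed/s))$.
\end{theorem}

\subsection{Question 2: Lower bounds for arbitrary maps}

A standard volume argument gives $m=\Omega(s\log(ed/s))$ for every $p$ (Theorem~\ref{thm:volume}). So Theorem~\ref{thm:informal} determines the optimal dimension up to a constant whenever $p$ and $\eps$ are fixed. We also account for its other two factors.

\paragraph{$\bullet$ Exponential dependence on $p$ is necessary.} For fixed $\eps$ and large $d$, the optimal dimension is $2^{\Theta(p)}s\log(d/s)$.

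\begin{theorem}[Informal, see Theorem~\ref{thm:lbp}]
If $p\ge6$ and $d\ge2^{6p}s$, every $(s,p,\eps)$-embedding has $m=\Omega(2^p s\log(d/s)/p)$.
\end{theorem}

A factor $2^{\Omega(p)}$ is needed even on $\Sigma_s^+$ (Theorem~\ref{thm:nonneg}). Thus the dependence on $n$ cannot be removed from the theorem of \cite{SWZ25} while keeping a bound $O(s\log d)$ that is uniform in $p$.

\paragraph{$\bullet$ The product $s/\eps^2$ is necessary.} Together with the volume bound, the next result shows that Theorem~\ref{thm:informal} is tight up to $\mathrm{polylog}(s/\eps)$ for fixed $p>2$ and $d\ge C_ps/\eps^2$.

\begin{theorem}[Informal, see Theorem~\ref{thm:lbeps}]
Fix $p>2$. For small $\eps$ and large $d$, every $(s,p,\eps)$-embedding has $m=\Omega\big(s\log d/(\eps^2\log(s/\eps))\big)$.
\end{theorem}

\section{Technical Overview}

\subsection{Overview: Embedding All Sparse Vectors}

Send each coordinate to $T\approx\log(ed/s)$ buckets along the edges of an expander. Both usual ways of pooling a bucket fail on worst-case inputs. If we add its entries, then $s$ ones in the same bucket contribute $s^p$. If we take the maximum, an adversary can put a large entry in every bucket of a coordinate $j$, and small changes to $x_j$ become invisible.

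We therefore attach a \emph{weight} $w_j\ge|x_j|$ to every coordinate, including those where $x_j=0$. Coordinate $j$ \emph{owns} a bucket if its weight is at least twice every other weight there. If $M$ denotes max pooling, then
\[
\tfrac12\big(M(3w+x)-M(3w-x)\big)
\]
equals $x_j$ in every bucket owned by $j$. We want weights with two properties.
\begin{enumerate}
\item Every coordinate in $[d]$ owns almost all of its buckets. In particular, a zero coordinate whose buckets are being covered gains weight and keeps most of them at zero.
\item The map $x\mapsto w$ is $O(1)$-Lipschitz in $\ell_p$.
\end{enumerate}
Given $x$ and $y$, the first property makes most buckets of $j$ record $x_j-y_j$ exactly. The second bounds the contribution of the other buckets.

The difficulty is to get both, since raising one weight can force many others to rise. We choose all weights together by minimizing a submodular function with a slack parameter $\theta$. The optimality conditions give the first property. Submodularity makes the minimizer monotone in the input. Its total mass is the derivative of the optimal value in $\theta$, and the optimal value is stable, so the minimizer is stable in $\ell_1$ on average over $\theta$. Running the minimization on the $p$th powers $|x_j|^p$ turns this into the second property. The final embedding averages over $\theta$.

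\subsection{Overview: Lower Bounds}

For $p>2$, the norms of $u$, $v$ and $u\pm v$ bound how much $u$ and $v$ overlap. An embedding must therefore send nearly disjoint vectors to nearly disjoint vectors, and we count how many of these fit in $\R^m$. To obtain the product $s/\eps^2$, we show that an embedding nearly preserves midpoints. This forces the image of a typical basis vector to have constant mass on $O(\eps m/s)$ coordinates, which strengthens the count by a factor of $s$.

\subsection{Open Problems}

\begin{enumerate}
\item What is the right base of the exponential in $p$? Our bounds place it between $2$ and $256$.
\item Is the product $s/\eps^2$ also necessary for $p<2$?
\item What is the optimal dimension for $n$ non-negative vectors, as a function of $n$, $s$ and $\eps$? Our lower bounds do not settle this question from \cite{SWZ25}.
\item Can an embedding of optimal dimension be evaluated in time nearly linear in $m$?
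\end{enumerate}

\section{Related Works}

\paragraph{Sparse vectors.} The closest works are \cite{SWZ25}, from which we take max pooling, and \cite{AGR15}, which treats linear maps. Expanders were used for near-isometries on sparse vectors by Berinde et al.\ \cite{BGIKS08}, whose linear map covers $p=1$ and $p$ within $O(1/\log s)$ of $1$.

\paragraph{General subsets of $\ell_p$.} A recent preprint of OpenAI \cite{OAI26} embeds any $n$ points of $L_p$ into $\ell_p^m$ with any fixed distortion above $1$ and $m=\exp(O((\log n)^{c}))$. Here $c=2-p$ for $1<p<2$ and $c=1-2/p$ for $p>2$. That bound needs no sparsity, and is smaller than ours when $s$ is very large compared with $\log n$. It exceeds every power of $\log n$ and does not apply to infinite sets. Naor and Ren \cite{NR26} show that $O(\log n)$ dimensions do not suffice for $p>2$.

\paragraph{Bit-probe data structures.} Buhrman, Miltersen, Radhakrishnan and Venkatesh \cite{BMRV02} use expanders to store an $s$-element set in $O(s\log d/\eps^2)$ bits, so that most bits assigned to each element report its membership correctly. They also show that one-sided error requires nearly quadratic space. Max pooling resembles a one-sided scheme. Our map can be viewed as a real-valued, Lipschitz version of their two-sided scheme. Reserving neighbors for vertices that have not yet been requested also appears in online routing on expanders \cite{FFP88}.

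\paragraph{Stable optimization.} Our monotonicity proof is the lattice argument of Topkis \cite{Top78}. Deducing Lipschitz bounds from monotonicity and control of total mass follows Crandall and Tartar \cite{CT80}. Our passage to $\ell_p$ uses the familiar representation of an $f$-divergence as a mixture of hinge functions. Randomization is a standard way to make optimization algorithms stable; see \cite{KY23}.

\paragraph{Lower bounds.} Lee and Moharrami \cite{LM13} proved that an $n$-point star needs $\Omega(\log n/(\eps^2\log(1/\eps)))$ dimensions in $\ell_1$. Lemma~\ref{lem:count} adapts their count of almost disjoint measures. Lemma~\ref{lem:overlap} is a quantitative form of the classical test for disjoint supports in $L_p$ \cite{Lam58}. Theorem~\ref{thm:nonneg} ends with Bassalygo's argument for cover-free families; see \cite{DR82}.

\section{Upper Bounds for Embedding All Sparse Vectors}

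Inequalities, powers, absolute values and positive parts of vectors are coordinatewise, as are the minimum $\wedge$ and maximum $\vee$.

Consider a bipartite graph between the coordinates $[d]$ and the buckets $[m]$. Each coordinate $j$ has a set $\Gamma(j)$ of exactly $T$ buckets. Let $B_b$ be the set of coordinates in bucket $b$, and discard empty buckets. For $u\in\R^d$, let $u[b]$ be its restriction to $B_b$, and let $M(u)_b=\max_{j\in B_b}u_j$.

\begin{definition}[Expander]
The graph is a \emph{$(K,\delta)$-expander} if $|\Gamma(U)|\ge(1-\delta)T|U|$ for all $U\subseteq[d]$ with $|U|\le K$.
\end{definition}

If $d\le4s$, the identity map proves the results of this section. So assume $d>4s$, and fix a $(4s,\delta)$-expander, with $0<\delta\le1/16$ to be chosen later. By Lemma~\ref{lem:expander}, we may take
\begin{equation}\label{eq:m}
m=O(s\log(ed/s)/\delta^2).
\end{equation}
We use expansion in two ways. First, every $u\in\Sigma_{4s}^+$ satisfies
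\begin{equation}\label{eq:layer}
\|M(u)\|_1=\int_0^\infty|\Gamma(\{j:u_j>t\})|\,dt\ge(1-\delta)T\|u\|_1.
\end{equation}
Second, let $|U|\le4s$, and call an edge $(j,b)$ with $j\in U$ \emph{shared} if $B_b$ contains another element of $U$. Since $k\le2(k-1)$ for $k\ge2$,
\begin{equation}\label{eq:shared}
\#\{\text{shared edges}\}\le2\big(T|U|-|\Gamma(U)|\big)\le2\delta T|U|.
\end{equation}

\subsection{The Weights}

From now on $\theta\in[4\delta,8\delta]$, and $\E$ denotes the average over a uniform $\theta$ in this interval.

\begin{definition}[Weights]\label{def:weights}
For $W\ge0$, put
\[
J_\theta(W)=\frac1T\sum_b\|W[b]\|_2-(1-\theta)\|W\|_1.
\]
For $v\in\Sigma_s^+$, minimize $J_\theta$ over $\{W\in\Sigma_{4s}^+:W\ge v\}$. Let $V_v(\theta)$ be the minimum value, and let $W^\theta(v)$ be the minimizer of least $\ell_1$ norm. The \emph{weights} of $x\in\Sigma_s$ are
\[
w^\theta(x)=W^\theta(|x|^p)^{1/p}\ \ge\ |x|.
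\]
\end{definition}

\begin{lemma}\label{lem:weights}
The vector $W^\theta(v)$ is well defined and has the following properties.
\begin{enumerate}
\item It is $2s$-sparse.
\item It is non-decreasing in $v$ and non-increasing in $\theta$. Also $W^\theta(\lambda v)=\lambda W^\theta(v)$ for $\lambda>0$.
\item Let $W=W^\theta(v)$, $j\in[d]$ and $\Lambda\ge1$. At most $32\Lambda^2\delta T$ buckets of $\Gamma(j)$ contain some $i\ne j$ with $\Lambda W_i>W_j$.
\item If $v,v'\in\Sigma_s^+$ and $v\le v'$, then $\E\|W^\theta(v')-W^\theta(v)\|_1\le2\|v'-v\|_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The feasible set is closed and non-empty. On it, \eqref{eq:layer} gives $J_\theta(W)\ge(\theta-\delta)\|W\|_1\ge3\delta\|W\|_1$. So the minimizers form a non-empty compact set, and one of least norm exists. Its uniqueness is shown in Part 2.

Let $W$ be any minimizer. For an edge $(j,b)$, put $\rho_{jb}=W_j/\|W[b]\|_2$, with $\rho_{jb}=1$ if $W[b]=0$. The right derivative of $J_\theta$ at $W$ in coordinate $j$ is
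\begin{equation}\label{eq:derivative}
\theta-\frac1T\sum_{b\in\Gamma(j)}(1-\rho_{jb}).
\end{equation}

\noindent\textbf{Part 1.} Let $U=\supp W$. For $j\in U\setminus\supp v$, we can move $W_j$ in both directions, so \eqref{eq:derivative} vanishes. Each term $1-\rho_{jb}$ is at most $1$, and is zero unless $(j,b)$ is shared. Hence $j$ has at least $\theta T\ge4\delta T$ shared edges. By \eqref{eq:shared}, $4\delta T(|U|-s)\le2\delta T|U|$. So \emph{every} minimizer is $2s$-sparse.

\medskip\noindent\textbf{Part 2.} For non-negative vectors $u,u'$, we have
\[
\|u\wedge u'\|_2+\|u\vee u'\|_2\le\|u\|_2+\|u'\|_2.
\]
Indeed, the two squared norms on each side have the same sum, those on the left are at least as far apart, and the square root is concave.

Let $v\le v'$ and $\theta\ge\theta'$. Let $W$ be a least-norm minimizer for $(v,\theta)$, and let $W'$ be any minimizer for $(v',\theta')$. Apply the last inequality in each bucket. Since $J_\theta=J_{\theta'}+(\theta-\theta')\|\cdot\|_1$, we get
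\[
J_\theta(W\wedge W')+J_{\theta'}(W\vee W')\le J_\theta(W)+J_{\theta'}(W').
\]
By Part 1, $W\vee W'$ is $4s$-sparse, so it is feasible for $v'$. It follows that $J_\theta(W\wedge W')\le J_\theta(W)$. As $W\wedge W'$ is feasible for $v$, it is a minimizer too. The choice of $W$ forces $W\wedge W'=W$, that is, $W\le W'$. This proves uniqueness and both monotonicity claims. In particular, $W^\theta(v)$ is bounded and measurable in $\theta$. The scaling claim holds because $J_\theta(\lambda W)=\lambda J_\theta(W)$.

\medskip\noindent\textbf{Part 3.} By Part 1, increasing any one coordinate of $W$ keeps it feasible. So \eqref{eq:derivative} is non-negative for every $j\in[d]$. If $b\in\Gamma(j)$ contains $i\ne j$ with $\Lambda W_i>W_j$, then $W_i>0$ and $\rho_{jb}^2\le\Lambda^2/(\Lambda^2+1)$. Therefore
\[
1-\rho_{jb}\ge\frac{1-\rho_{jb}^2}{2}\ge\frac1{4\Lambda^2}.
\]
There are at most $4\Lambda^2\theta T\le32\Lambda^2\delta T$ such buckets.

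\medskip\noindent\textbf{Part 4.} For $\theta<\theta'$, evaluating each objective at the minimizer of the other gives
\[
(\theta'-\theta)\|W^{\theta'}(v)\|_1\le V_v(\theta')-V_v(\theta)\le(\theta'-\theta)\|W^\theta(v)\|_1.
\]
Summing over finer and finer partitions of $[4\delta,8\delta]$ yields
\begin{equation}\label{eq:envelope}
V_v(8\delta)-V_v(4\delta)=4\delta\,\E\|W^\theta(v)\|_1.
\end{equation}
Put $h=v'-v\ge0$ and $D(\theta)=V_{v'}(\theta)-V_v(\theta)$. The feasible set for $v'$ lies inside that for $v$, so $D(\theta)\ge0$. The vector $W^\theta(v)+h$ is $3s$-sparse and feasible for $v'$. By the triangle inequality and $\|h[b]\|_2\le\|h[b]\|_1$,
\[
D(\theta)\le\frac1T\sum_b\|h[b]\|_1-(1-\theta)\|h\|_1=\theta\|h\|_1.
\]
Finally, $W^\theta(v')\ge W^\theta(v)$ by Part 2, so \eqref{eq:envelope} gives
\[
\E\|W^\theta(v')-W^\theta(v)\|_1=\frac{D(8\delta)-D(4\delta)}{4\delta}\le2\|h\|_1.\qedhere
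\]
\end{proof}

We next pass from $\ell_1$ stability of the $p$th powers to $\ell_p$ stability of the weights.

\begin{lemma}\label{lem:lipschitz}
For all $x,y\in\Sigma_s$, we have $\E\|w^\theta(x)-w^\theta(y)\|_p^p\le2\|x-y\|_p^p$.
\end{lemma}

\begin{proof}
Fix $\lambda\ge1$ and put $u=|x|^p\wedge\lambda|y|^p\in\Sigma_s^+$. By Lemma~\ref{lem:weights}(2), $W^\theta(u)$ lies below both $w^\theta(x)^p$ and $\lambda w^\theta(y)^p$. Hence Lemma~\ref{lem:weights}(4) gives
\[
\E\big\|\big(w^\theta(x)^p-\lambda w^\theta(y)^p\big)_+\big\|_1
\le\E\big\|W^\theta(|x|^p)-W^\theta(u)\big\|_1
\le2\big\|\big(|x|^p-\lambda|y|^p\big)_+\big\|_1.
\]
Lemma~\ref{lem:hinge} provides a probability measure $\nu$ on $[1,\infty)$ with $\int(\alpha^p-\lambda\beta^p)_+\,d\nu(\lambda)=(\alpha-\beta)_+^p$ for all $\alpha,\beta\ge0$. Integrating against $\nu$, we obtain
\[
\E\big\|\big(w^\theta(x)-w^\theta(y)\big)_+\big\|_p^p\le2\big\|(|x|-|y|)_+\big\|_p^p.
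\]
Add the same inequality with $x$ and $y$ exchanged, and use $\big||x|-|y|\big|\le|x-y|$.
\end{proof}

\subsection{The Embedding}

\begin{definition}[Base mapping]\label{def:base}
Fix $a>1$ and put $\kappa=(a+1)/(a-1)$. For $x\in\Sigma_s$, let
\[
G_\theta(x)=\tfrac12\Big(M\big(a\,w^\theta(x)+x\big)-M\big(a\,w^\theta(x)-x\big)\Big).
\]
Coordinate $j\in B_b$ \emph{owns} bucket $b$ at $x$ if $w^\theta(x)_j\ge\kappa\,w^\theta(x)_i$ for all $i\in B_b\setminus\{j\}$.
\end{definition}

If all the weights in a bucket are zero, then each of its coordinates owns it.

\begin{lemma}\label{lem:base}
Fix $\theta$ and $x,y\in\Sigma_s$, and write
\[
z=x-y,\qquad \Delta=G_\theta(x)-G_\theta(y),\qquad r=a\,|w^\theta(x)-w^\theta(y)|+|z|,\qquad \beta=64\kappa^{2p}\delta.
\]
Call an edge $(j,b)$ \emph{good} if $j$ owns $b$ at both $x$ and $y$, and \emph{bad} otherwise. Then:
\begin{enumerate}
\item Every coordinate has at most $\beta T$ bad edges.
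\item If $(j,b)$ is good, then $\Delta_b=z_j$.
\item Every bucket satisfies $|\Delta_b|\le\max_{i\in B_b}r_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first claim, apply Lemma~\ref{lem:weights}(3) with $\Lambda=\kappa^p$ to $|x|^p$ and to $|y|^p$. For the second, suppose $j$ owns $b$ at $x$, and write $w=w^\theta(x)$. For any other $i\in B_b$ and either sign,
\[
aw_j\pm x_j\ge(a-1)w_j\ge(a+1)w_i\ge aw_i\pm x_i.
\]
Both maxima are attained at $j$, so $G_\theta(x)_b=x_j$. The same holds at $y$. The third claim holds because the maximum is $1$-Lipschitz in $\ell_\infty$.
\end{proof}

\begin{theorem}[Embedding for all sparse vectors]\label{thm:main}
Let $1\le p<\infty$. There is an $(s,p,\eps)$-embedding $F:\Sigma_s\to\R^m$ with $F(-x)=-F(x)$ and
\[
m=O\big(2^{8p}\,s\log(ed/s)/\eps^2\big),
\]
where the implied constant is absolute.
\end{theorem}

\begin{proof}
Take $a=3$ and $\delta=\eps/(192\cdot16^p)$. Then $\kappa=2$ and $\beta=\eps/(3\cdot4^p)$. Define
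\[
F(x)=T^{-1/p}\,\E\,G_\theta(x).
\]
The dimension is given by \eqref{eq:m}. The map is odd because $w^\theta(-x)=w^\theta(x)$.

Fix $x,y\in\Sigma_s$ and use the notation of Lemma~\ref{lem:base}. We must compare $\|\E\Delta\|_p^p$ with $T\|z\|_p^p$. For each bucket, choose $\pi(b)\in B_b$ maximizing $|z_{\pi(b)}|$, and put $\zeta_b=z_{\pi(b)}$. These choices do not depend on $\theta$. Since $z$ is $2s$-sparse, \eqref{eq:layer} gives
\begin{equation}\label{eq:zeta}
(1-\delta)T\|z\|_p^p\le\|\zeta\|_p^p\le T\|z\|_p^p.
\end{equation}

For each $\theta$, let $\mathcal A$ be the set of buckets for which $(\pi(b),b)$ is bad. Let $\mathcal D\subseteq\mathcal A$ be the set of buckets with no good edge. By Lemma~\ref{lem:base}(2),
\begin{equation}\label{eq:cases}
\Delta_b=\zeta_b\quad\text{for }b\notin\mathcal A,\qquad|\Delta_b|\le|\zeta_b|\quad\text{for }b\notin\mathcal D.
\end{equation}
Lemma~\ref{lem:lipschitz} and Minkowski's inequality give $\E\|r\|_p^p\le(3\cdot2^{1/p}+1)^p\|z\|_p^p\le2\cdot4^p\|z\|_p^p$. Each coordinate has at most $\beta T$ bad edges, and all edges into $\mathcal D$ are bad. Hence
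\begin{equation}\label{eq:bad}
\sum_{b\in\mathcal A}|\zeta_b|^p\le\beta T\|z\|_p^p,
\qquad
\E\sum_{b\in\mathcal D}|\Delta_b|^p\le\E\sum_{b\in\mathcal D}\sum_{i\in B_b}r_i^p\le2\cdot4^p\beta T\|z\|_p^p.
\end{equation}

\noindent\textbf{Upper bound.} By Jensen's inequality and \eqref{eq:zeta}--\eqref{eq:bad},
\[
\|\E\Delta\|_p^p\le\E\|\Delta\|_p^p\le\|\zeta\|_p^p+\E\sum_{b\in\mathcal D}|\Delta_b|^p\le(1+\eps)T\|z\|_p^p.
\]

\noindent\textbf{Lower bound.} Convexity gives $|t|^p\ge|c|^p-p|c|^{p-1}|t-c|$ for real $t,c$, where $|c|^0=1$. Taking $t=\E\Delta_b$ and $c=\zeta_b$, we get
\[
\|\E\Delta\|_p^p\ge\|\zeta\|_p^p-\E\sum_bp|\zeta_b|^{p-1}|\Delta_b-\zeta_b|.
\]
Young's inequality gives $p|c|^{p-1}(|t|+|c|)\le(2p-1)|c|^p+|t|^p$. So \eqref{eq:cases} implies
\[
\sum_bp|\zeta_b|^{p-1}|\Delta_b-\zeta_b|\le2p\sum_{b\in\mathcal A}|\zeta_b|^p+\sum_{b\in\mathcal D}|\Delta_b|^p.
\]
By \eqref{eq:zeta} and \eqref{eq:bad},
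\[
\|\E\Delta\|_p^p\ge\big(1-\delta-2p\beta-2\cdot4^p\beta\big)T\|z\|_p^p.
\]
Since $\delta\le\beta$ and $1+2p\le4^p$, the bracket is at least $1-3\cdot4^p\beta=1-\eps$.
\end{proof}

\begin{corollary}
Let $X\subset\Sigma_s$ have $n$ points, and let $1\le p<\infty$. There is a map $F$ into $O(2^{8p}s\log(e\min\{n,d/s\})/\eps^2)$ dimensions such that, for all $x,y\in X$ and $\sigma\in\{-1,1\}$,
\[
(1-\eps)\|x+\sigma y\|_p^p\le\|F(x)+\sigma F(y)\|_p^p\le(1+\eps)\|x+\sigma y\|_p^p.
\]
\end{corollary}

\begin{proof}
Restrict to $\min\{ns,d\}$ coordinates containing all the supports. Apply Theorem~\ref{thm:main} to the pair $x,-\sigma y$.
\end{proof}

A larger value of $a$ lets a coordinate own a bucket with a smaller lead in weight. This trades distortion for dimension and gives our result for $\ell_\infty$.

\begin{theorem}\label{thm:infty}
Let $0<\gamma\le1$. There is a map $F:\Sigma_s\to\R^m$ with $m=O(\gamma^{-2}s^{1+\gamma}\log(ed/s))$ such that, for all $x,y\in\Sigma_s$,
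\[
\tfrac12\|x-y\|_\infty\le\|F(x)-F(y)\|_\infty\le(3+24/\gamma)\|x-y\|_\infty.
\]
\end{theorem}

\begin{proof}
Define the weights with $p=\log_2(4s)$, and take $a=1+12/\gamma$. Then $\kappa=1+\gamma/6\le2^{\gamma/4}$, so $\kappa^{2p}\le(4s)^{\gamma/2}$. Choose $\delta$ so that $\beta=1/(4(2a+1))$. Then $1/\delta=O(s^{\gamma/2}/\gamma)$, and \eqref{eq:m} gives the dimension. Let $F=\E\,G_\theta$.

By Lemma~\ref{lem:lipschitz},
\[
\E\|w^\theta(x)-w^\theta(y)\|_\infty\le2^{1/p}\|z\|_p\le(4s)^{1/p}\|z\|_\infty=2\|z\|_\infty.
\]
Thus $\E\|r\|_\infty\le(2a+1)\|z\|_\infty$, and Lemma~\ref{lem:base}(3) gives the upper bound. For the lower bound, choose $j$ with $|z_j|=\|z\|_\infty$. By Lemma~\ref{lem:base},
\[
\Big|\frac1T\sum_{b\in\Gamma(j)}\E\Delta_b-z_j\Big|\le2\beta\,\E\|r\|_\infty\le\tfrac12\|z\|_\infty.
\]
So some $b\in\Gamma(j)$ has $|\E\Delta_b|\ge\|z\|_\infty/2$.
\end{proof}

\section{Lower Bounds for Embedding All Sparse Vectors}

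We write $\one_S$ for the indicator vector of $S\subseteq[d]$. The first bound is the usual volume argument.

\begin{theorem}\label{thm:volume}
For every $1\le p<\infty$, every $(s,p,\eps)$-embedding has $m=\Omega(s\log(ed/s))$.
\end{theorem}

\begin{proof}
The embedding is bi-Lipschitz on a copy of $\R^s$, so $m\ge s$. This suffices if $d<30s$. Otherwise, Lemma~\ref{lem:packing} with $\alpha=1/2$ gives $n\ge\lfloor d/s\rfloor^{s/4}$ sets of size $s$ with pairwise intersections at most $s/2$. The images of their indicators have pairwise distances between $(s/2)^{1/p}$ and $(3s)^{1/p}$. The ratio is at most $6$, so comparing volumes gives $n\le13^m$.
\end{proof}

For the next two theorems, let $p>2$, let $F$ be an $(s,p,\eps)$-embedding, and put
\[
\eta=\frac{\eps}{2^p-4},\qquad f(x)=\frac{F(x)-F(-x)}2.
\]
For $1\le|S|\le s$, define $g_S=|S|\,f(\one_S/|S|)$ and $\mu_S=|g_S|^p\in\R^m$.

\begin{lemma}\label{lem:overlap}
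If $|S|=|S'|=h\le s$, then $\|\mu_S\|_1\ge h/2$ and $\|\mu_S\wedge\mu_{S'}\|_1\le2|S\cap S'|+8\eta h$.
\end{lemma}

\begin{proof}
Applying \eqref{eq:goal} to $x$ and $-x$ gives $\|f(x)\|_p^p\ge(1-\eps)\|x\|_p^p$. So $\|\mu_S\|_1\ge(1-\eps)h$. The map $f$ is odd, and the triangle inequality gives $\|f(x)\pm f(y)\|_p^p\le(1+\eps)\|x\pm y\|_p^p$. Hence
\[
\|g_S+g_{S'}\|_p^p+\|g_S-g_{S'}\|_p^p\le(1+\eps)\big(4h+(2^p-4)|S\cap S'|\big).
\]
By Lemma~\ref{lem:defect}, the left side is at least $4(1-\eps)h+(2^p-4)\|\mu_S\wedge\mu_{S'}\|_1$. Rearranging proves the claim.
\end{proof}

\begin{lemma}\label{lem:count}
Let $k\ge1$ be an integer, let $0<\omega<c/2$, and put $L=ck/\omega$. Let $\mu_1,\dots,\mu_n\in\R^m$ be non-negative, with $n\ge2(k+L)$. Suppose that $\|\mu_i\wedge\mu_j\|_1\le\omega$ for $i\ne j$, and that the maximum of any $k$ of the vectors has $\ell_1$ norm at least $ck$. Then
\[
m\ge\frac{L\log(n/2)}{4\log(eL)}.
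\]
\end{lemma}

\begin{proof}
Round all entries down to multiples of $\tau=ck/(2m)$. The maximum of any $k$ rounded vectors has norm at least $ck/2$. So all but at most $k-1$ rounded vectors have norm at least $c/2>\omega$. Each of these lies above a vector $\tau u$, where $u$ has non-negative integer entries summing to
\[
t=\lfloor\omega/\tau\rfloor+1=\lfloor2m/L\rfloor+1.
\]
No $u$ serves two vectors, because $t\tau>\omega$. Thus $n/2\le n-k\le\binom{m+t-1}{t}$. If $t=1$, this gives $n/2\le m<L/2$, a contradiction. So $t\ge2$, and then $2m/L<t\le4m/L$. As $L>2$, we conclude that $n/2\le(e(1+m/t))^t\le(eL)^{4m/L}$.
\end{proof}

To check the hypothesis on maxima, we use the following inequality for non-negative numbers, which is clear after sorting them:
\begin{equation}\label{eq:bonferroni}
\max_it_i\ge\sum_it_i-\sum_{i<j}\min\{t_i,t_j\}.
\end{equation}

\begin{theorem}\label{thm:lbp}
Let $p>2$, and suppose that $\eta=\eps/(2^p-4)\le1/100$ and $d\ge s\eta^{-5}$. Every $(s,p,\eps)$-embedding satisfies, with an absolute implied constant,
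\[
m=\Omega\left(\Big(\frac s\eta+\frac1{\eta^2}\Big)\frac{\log(d/s)}{\log(1/\eta)}\right).
\]
\end{theorem}

\begin{proof}
Put $q=\lfloor d/s\rfloor\ge\eta^{-4}$. Lemma~\ref{lem:packing} with $\alpha=\eta$ gives $n\ge q^{\max\{1,\eta s\}/2}$ sets $S$. By Lemma~\ref{lem:overlap}, the vectors $\mu_S/s$ have norm at least $1/2$ and pairwise overlaps at most $\omega=10\eta$. Let $k=\lfloor1/(20\eta)\rfloor$. By \eqref{eq:bonferroni}, the maximum of any $k$ of them has norm at least $k/2-5\eta k^2\ge k/4$. Take $c=1/4$, so that $L=k/(40\eta)=\Theta(\eta^{-2})$. Since $n\ge\eta^{-2}\ge2(k+L)$, Lemma~\ref{lem:count} applies and gives the bound.
\end{proof}

Taking $\eps=1/2$ gives $m=\Omega(2^ps\log(d/s)/p)$ for $p\ge6$ and $d\ge2^{6p}s$. We next apply the counting lemma to single coordinates, with a value of $k$ that is about $s$ times larger.

\begin{theorem}\label{thm:lbeps}
For each $p>2$ there is $c_p>0$ with the following property. If $\eps\le c_p(\log2s)^{-p}$ and $d\ge s/(c_p\eps^2)$, then every $(s,p,\eps)$-embedding has
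\[
m\ge c_p\,\frac{s\log d}{\eps^2\log(s/\eps)}.
\]
\end{theorem}

\begin{proof}
Decreasing $s$ by a factor of at most two, assume it is a power of two. Put $\rho=(2\eps)^{1/p}+(4\eta)^{1/p}$. If $c_p$ is small enough, then $\rho\log_2s\le1/4$ and $16\eta<4^{-p}$.

\medskip\noindent\textbf{Part 1: Merging two sets.} Let $S,S'$ be disjoint and of size $h\le s/2$. Put $x=\one_S/h$, $y=\one_{S'}/h$ and $D=\|(x-y)/2\|_p^p=(2h)^{1-p}$. Clarkson's inequality \cite{Cla36} states that, for $p\ge2$,
\[
\Big\|\frac{u+v}2\Big\|_p^p+\Big\|\frac{u-v}2\Big\|_p^p\le\frac{\|u\|_p^p+\|v\|_p^p}2.
\]
Apply it with $u=F(x)-F(\frac{x+y}2)$ and $v=F(\frac{x+y}2)-F(y)$. By \eqref{eq:goal},
\[
\Big\|\frac{F(x)+F(y)}2-F\Big(\frac{x+y}2\Big)\Big\|_p^p\le(1+\eps)D-(1-\eps)D=2\eps D.
\]
The same holds at $-x,-y$, and hence with $f$ in place of $F$. Scaling by $2h$ gives $\|g_S+g_{S'}-g_{S\cup S'}\|_p^p\le2\eps\cdot2h$. Lemma~\ref{lem:overlap} gives $\big\||g_S|\wedge|g_{S'}|\big\|_p^p\le4\eta\cdot2h$. Therefore
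\begin{equation}\label{eq:merge}
|g_{S\cup S'}|\le\big(|g_S|\vee|g_{S'}|\big)+\xi\quad\text{for some }\xi\ge0\text{ with }\|\xi\|_p^p\le2h\rho^p.
\end{equation}

\noindent\textbf{Part 2: Counting.} Let $\ell=\lfloor1/(16\eta)\rfloor$ and $k=\ell s$. Take any $k$ coordinates, in some order. For $h=1,2,4,\dots,s$, split them into consecutive blocks of size $h$, and let $H_h$ be the maximum of $|g_S|$ over these blocks $S$. By Lemma~\ref{lem:overlap} and \eqref{eq:bonferroni},
\[
\|H_s\|_p^p\ge\ell s/2-4\eta\ell^2s\ge k/4.
\]
Passing from $h$ to $2h$ uses $k/(2h)$ merges. The maximum of their error vectors in \eqref{eq:merge} has $\ell_p$ norm at most $\rho k^{1/p}$. So $\|H_{2h}\|_p\le\|H_h\|_p+\rho k^{1/p}$, and
\[
\|H_1\|_p\ge\big(4^{-1/p}-\rho\log_2s\big)k^{1/p}\ge k^{1/p}/4.
\]
Thus the $d$ vectors $\mu_{\{j\}}$ satisfy the hypotheses of Lemma~\ref{lem:count} with $c=4^{-p}$ and $\omega=8\eta$. Here $L=\Theta_p(s/\eps^2)$, and $d\ge2(k+L)$ when $c_p$ is small. The lemma gives the bound.
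\end{proof}

Our last result uses only non-negative vectors. Taking $d=s^2$ and the largest permitted $s$, it shows that a bound of the form $C(p)\,s\log d$ on $\Sigma_s^+$ requires $C(p)=2^{\Omega(p)}$.

\begin{theorem}\label{thm:nonneg}
Suppose $2s^3\le(4/3)^p$ and $d\ge s^2$. If $F:\Sigma_s^+\to\R^m$ satisfies \eqref{eq:goal} on $\Sigma_s^+$, then $m\ge s^2/4$.
\end{theorem}

\begin{proof}
Suppose $m<s^2/4$, so that $s\ge3$. Comparing the $\ell_p$ and $\ell_\infty$ norms in \eqref{eq:goal} gives
\[
\frac1{2m}\|x-y\|_\infty^p\le\|F(x)-F(y)\|_\infty^p\le3s\|x-y\|_\infty^p.
\]
Since $6sm<(4/3)^p$, we can rescale $F$ so that $\frac34\|x-y\|_\infty<\|F(x)-F(y)\|_\infty\le\|x-y\|_\infty$ for $x\ne y$.

Consider the $2m$ functions $\phi=\pm F_b$. For $|S|<s$ and $j\notin S$, say that $\phi$ \emph{witnesses} $(j,S)$ if $\phi(\one_S+2e_j)-\phi(\one_S)>3/2$. Every such pair has a witness. No $\phi$ witnesses both $(j,S)$ and $(i,S')$ with $i\in S$, since otherwise
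\[
3<\big[\phi(\one_S+2e_j)-\phi(\one_{S'})\big]+\big[\phi(\one_{S'}+2e_i)-\phi(\one_S)\big]\le2+1.
\]
Let $A_j$ be the set of functions that witness $(j,S)$ for some $S$. We have shown that no $A_j$ is covered by fewer than $s$ of the other sets $A_i$.

At most $2m$ of these sets have an element that lies in no other set. As $d-2m\ge s$, we may assume that $A_1,\dots,A_s$ have no such element. For $k\le s$, the set $A_k\setminus\bigcup_{i<k}A_i$ has at least $s-k+1$ elements. Otherwise $A_k$ would be covered by $A_1,\dots,A_{k-1}$ and at most $s-k$ further sets. Summing over $k$ gives $2m\ge s(s+1)/2$, a contradiction.
\end{proof}

\appendix
\section{Useful Inequalities and Standard Constructions}

\begin{lemma}\label{lem:expander}
For $1\le K\le d$ and $0<\delta<1$, there is a $(K,\delta)$-expander with $O(K\log(ed/K)/\delta^2)$ buckets.
\end{lemma}

\begin{proof}
Take $T=\lceil\ln(101ed/K)/\delta\rceil$ groups of $R=\lceil e^2K/\delta\rceil$ buckets. Give each coordinate an independent uniform bucket in each group. Fix a set of $k\le K$ coordinates and expose its $kT$ edges in turn. Each edge repeats an earlier bucket with conditional probability at most $k/R$. Failure to expand requires at least $t=\lceil\delta kT\rceil$ repeats, which has probability at most
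\[
\binom{kT}{t}\Big(\frac kR\Big)^t\le\Big(\frac{ek}{\delta R}\Big)^t\le\Big(\frac k{eK}\Big)^{\delta kT}.
\]
Since $\delta T\ge1$, we have $(ed/k)(k/(eK))^{\delta T}\le(ed/K)e^{-\delta T}\le1/101$. A union bound over the at most $(ed/k)^k$ sets of each size gives failure probability at most $\sum_{k\ge1}101^{-k}=1/100$.
\end{proof}

\begin{lemma}\label{lem:hinge}
For $p\ge1$, there is a probability measure $\nu$ on $[1,\infty)$ such that $\int(\alpha^p-\lambda\beta^p)_+\,d\nu(\lambda)=(\alpha-\beta)_+^p$ for all $\alpha,\beta\ge0$.
\end{lemma}

\begin{proof}
For $p=1$, take the point mass at $1$. For $p>1$, define $\nu([1,t])=(1-t^{-1/p})^{p-1}$. The identity is clear if $\beta=0$ or $\alpha\le\beta$. Otherwise scale so that $\beta=1<\alpha$. Substituting $t=u^p$,
\[
\int(\alpha^p-\lambda)_+\,d\nu(\lambda)=\int_1^{\alpha^p}\nu([1,t])\,dt=\int_1^\alpha p(u-1)^{p-1}\,du=(\alpha-1)^p.\qedhere
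\]
\end{proof}

\begin{lemma}\label{lem:defect}
For $p\ge2$ and real $u,v$,
\[
|u+v|^p+|u-v|^p\ge2|u|^p+2|v|^p+(2^p-4)\min\{|u|,|v|\}^p.
\]
\end{lemma}

\begin{proof}
The case $uv=0$ is clear. By symmetry and scaling, assume $v=1$ and $u\ge1$. The function $(u+1)^p+(u-1)^p-2u^p-2$ equals $2^p-4$ at $u=1$. Its derivative is non-negative because $t\mapsto t^{p-1}$ is convex.
\end{proof}

\begin{lemma}\label{lem:packing}
Let $0<\alpha\le1/2$ and $q=\lfloor d/s\rfloor\ge(e/\alpha)^2$. There are at least $q^{\max\{1,\alpha s\}/2}$ subsets of $[d]$ of size $s$ whose pairwise intersections have size at most $\alpha s$.
\end{lemma}

\begin{proof}
Take $s$ disjoint groups of $q$ coordinates, and consider the $q^s$ sets with one element in each group. Put $k=\lfloor\alpha s\rfloor+1$. Each set meets at most $\binom skq^{s-k}$ of these sets in $k$ or more elements. Greedy selection therefore finds at least $q^k/\binom sk\ge(\alpha q/e)^k\ge q^{k/2}$ sets.
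\end{proof}

\end{document}
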